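\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\CPb}{\overline{\C{\rm P}}{}^2}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Instanton Floer homology of singularity links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atiyah's question about the instanton Floer homology of singularity links has been answered for Seifert fibered links, whose splice diagrams have one node. We compute all eight instanton Betti numbers of every homology sphere link with at most five nodes, and bound them from above for any number of nodes. The known Milnor fiber formulas turn out to hold for all almost rational singularities of splice type, and to need a correction as soon as there are two nodes in general position in the graph, as we show by an example. We also compute the Fr{\o}yshov invariant of links with at most four nodes.
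\end{abstract}

\maketitle

A question of Atiyah, recorded by Neumann and Wahl \cite[Question 3.5]{NW}, asks for a description of the Floer homology of the link of a surface singularity in terms of its Milnor fiber. The link $\Sigma$ is assumed to be an integral homology sphere, so that Floer's instanton groups $I_*(\Sigma)$ are defined.

An answer is known for the Brieskorn--Hamm singularities, whose links are the Seifert fibered homology spheres. Saveliev \cite{Sav1,Sav2} found a closed formula for the ranks of $I_*(\Sigma)$. Lee, Libgober and Saveliev \cite{LLS} expressed it through a compactification of the Milnor fiber and through a count of lattice points. These results, recalled in Section \ref{S:classical}, depend on the vanishing of the even groups, and \cite[Section 5]{LLS} points out that little is known about the structure of $I_*(\Sigma)$ for other links. The closest further result we know is due to Alfieri, Baldwin, Dai and Sivek \cite{ABDS}, who computed the $\ZZ/2$ graded framed homology $I^\#$ of almost rational links. Framed homology sees only the number of Jordan blocks of the $u$--map, so it does not determine $I_*(\Sigma)$.

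In Section \ref{S:main} (Theorem \ref{T:main}) we give a formula for all the ranks of $I_*(\Sigma)$, in terms of N\'emethi's lattice homology, for every link whose splice diagram has at most five nodes. For an arbitrary link we prove that the same expression is an upper bound; we have not been able to prove equality in general. Corollary \ref{C:milnor} translates the formula into Milnor fiber terms, and two examples follow. The proof rests on a spectral sequence constructed in Section \ref{S:ss} (Theorem \ref{T:ss}), in which the three differentials following the second page vanish for reasons of symmetry. It is completed in Section \ref{S:proof}. Section \ref{S:comments} extends the theorem of \cite{ABDS} from one bad vertex to four. An algebraic calculation with theta series is left to Section \ref{S:theta}.

Comparing Floer and lattice homology by means of cobordism maps is an idea of Ozsv\'ath and Szab\'o \cite{OS}, brought to instantons in \cite{ABDS}. In Heegaard Floer theory, a spectral sequence starting from lattice homology was constructed by Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, and the two homologies were identified by Zemke \cite{Zemke}. Our construction uses a different surgery cube.


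\section{Classical results}\label{S:classical}

Let $b_k$ be the rank of $I_k(\Sigma)$, $k\in\ZZ/8$. We keep the conventions of \cite{LLS}, in which $\Sigma(2,3,5)$ has $b_1=b_5=1$. By theorems of Fr{\o}yshov \cite{Fr} and Taubes \cite{Taubes}, every homology sphere satisfies
\begin{equation}\label{E:taubes}
b_k=b_{k+4}\quad\text{and}\quad b_0-b_1+b_2-b_3=\lambda,
\end{equation}
where $\lambda$ is the Casson invariant. If $\Sigma$ is Seifert fibered, the even $b_k$ vanish \cite{FS1,KK}, and Saveliev's formulas read
\begin{equation}\label{E:sav}
b_1+b_5=-\bar\mu-\lambda,\qquad b_3+b_7=\bar\mu-\lambda .
\end{equation}
Here $\bar\mu=(\sign P-w\cdot w)/8$, where $P$ is a plumbing bounded by $\Sigma$ and $w$ is the characteristic class with coordinates $0$ or $1$. The Milnor fiber $M$ enters through the identity
\begin{equation}\label{E:cic}
\lambda=\tfrac18\,\sign M,
\end{equation}
which holds for all singularities of splice type by N\'emethi and Okuma \cite{NO}. The main theorems of \cite{LLS} evaluate $b_3+b_7$ in the Seifert fibered case as a holomorphic Euler characteristic.

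We next recall lattice homology \cite{N1}. Let $\Gamma$ be a negative definite plumbing tree of spheres with vertex set $V$ and lattice $\ZZ^V$. For a characteristic vector $\kappa$, put
\[
\chi_\kappa(\ell)=\tfrac12\,(\kappa(\ell)-\ell\cdot\ell).
\]
Let $S_n\subset\RR^V$ be the union of those cubes of the standard cubical decomposition all of whose vertices have $\chi_\kappa\le n$. It is contractible for large $n$. Define
\[
\HH_q=\bigoplus_\kappa\,\prod_n H_q(S_n;\C),
\]
with one $\kappa$ for each spin$^c$ structure on the boundary. This is a module over $R=\C[[U]]$, with $U$ induced by the inclusions $S_n\subset S_{n+1}$.

We say that $\Gamma$ has \emph{at most $n$ bad vertices} if it can be made rational by decreasing $n\ge1$ of its self-intersection numbers. In that case
\begin{equation}\label{E:vanish}
\HH_q=0\quad\text{for } q\ge n,
\end{equation}
see \cite{LN}. The case $n=1$ defines \emph{almost rational} graphs. If the splice diagram of $\Sigma$ has $n$ nodes, its minimal good resolution graph has at most $n$ bad vertices.

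When the boundary is a homology sphere $\Sigma$, we take $\kappa=-K$, where $K$ is the canonical class, and write $\chi=\chi_\kappa$. The reflection $\iota(\ell)=-K-\ell$ preserves each $S_n$. Put
\[
\beta_q^\pm=\sum_{S_n\ne\emptyset}\dim\widetilde H_q(S_n;\C)^\pm,\qquad
d=\tfrac14\,(K^2+|V|)-2\min\chi,
\]
where the superscripts denote the eigenspaces of $\iota$. The number $d$ is the Heegaard Floer correction term of $\Sigma$; see \cite{Khan}. N\'emethi \cite{N2} proved that
\begin{equation}\label{E:nemethi}
-\lambda=d/2+\sum_q(-1)^q(\beta_q^++\beta_q^-).
\end{equation}


\section{Instanton homology and lattice homology}\label{S:main}

\subsection{The statement}
Define numbers $B_k$, depending on $k$ modulo 4, by
\begin{align*}
B_1&=d/2+\beta_0^++\beta_2^-+\beta_4^++\cdots, & B_2&=\beta_1^++\beta_3^-+\beta_5^++\cdots,\\
B_3&=\beta_0^-+\beta_2^++\beta_4^-+\cdots, & B_0&=\beta_1^-+\beta_3^++\beta_5^-+\cdots .
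\end{align*}
Thus $\beta_q^+$ contributes to $B_{q+1}$ and $\beta_q^-$ to $B_{q+3}$. Let $h$ be Fr{\o}yshov's instanton invariant \cite{Fr}, normalized by $h(\Sigma(2,3,5))=1$.

\begin{theorem}\label{T:main}
Let $\Sigma$ be an integral homology sphere which is the link of a normal surface singularity.
\begin{enumerate}
\item[(a)] We have $b_k\le B_k$ for all $k$, and $h\ge d/2$.
\item[(b)] If $\HH_q=0$ for $q\ge5$, in particular if $\Sigma$ has at most five nodes, then $b_k=B_k$ for all $k$.
\item[(c)] If $\HH_q=0$ for $q\ge4$, in particular if $\Sigma$ has at most four nodes, then $h=d/2$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{S:proof}. We first explain what the theorem says about Atiyah's question.

\subsection{Milnor fibers}

\begin{corollary}\label{C:milnor}
Let $\Sigma$ be the homology sphere link of a splice type singularity with at most two bad vertices, and let $M$ be its Milnor fiber. Then
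\begin{align*}
b_1+b_5-b_2-b_6&=-\bar\mu-\tfrac18\sign M,\\
b_3+b_7-b_0-b_4&=\phantom{-}\bar\mu-\tfrac18\sign M,\\
b_0+b_2+b_4+b_6&=2\dim\HH_1 .
\end{align*}
If the singularity is almost rational, the even $b_k$ vanish and \eqref{E:sav} holds. The same is true without the splice type assumption if $\frac18\sign M$ is replaced by $\lambda$.
\end{corollary}

\begin{proof}
The only fixed point of $\iota$ is $-K/2$. It is the center of the cube whose vertices are $(-K+w')/2$, where $w'$ is obtained from $w$ by changing the signs of some coordinates. In a tree, no two vertices in the support of $w$ are adjacent. Hence $\chi$ equals $(K^2-w^2)/8$ at every vertex of this cube. The Lefschetz number of $\iota$ on $S_n$ is therefore $1$ for $n\ge(K^2-w^2)/8$ and $0$ otherwise, so that
\[
\sum_q(-1)^q(\beta_q^+-\beta_q^-)=\min\chi-\tfrac18\,(K^2-w^2).
\]
Subtracting this from \eqref{E:nemethi} gives
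\begin{equation}\label{E:minus}
2\sum_q(-1)^q\beta_q^-=\bar\mu-\lambda .
\end{equation}
By \eqref{E:vanish} and Theorem \ref{T:main}(b), the left hand side is $b_3+b_7-b_0-b_4$, and the even $b_k$ add up to $2(\beta_1^++\beta_1^-)$. It remains to apply \eqref{E:taubes} and \eqref{E:cic}.
\end{proof}

Suppose that $M$ is the complement of a plumbing in a smooth projective surface $Y$. The Riemann--Roch calculation of \cite[Section 2]{LLS} then turns the right hand side of the second formula into $\chi(Y,\mathcal O(\lceil K_Y/2\rceil))$. In this sense the corollary contains the formula of \cite{LLS} for $b_3+b_7$.

\subsection{Two examples}
The hypersurface $z^5+(x^2+y^3)^2+xy^5=0$ has two nodes. Its graph is a chain $(-2,-3,-2,-2)$ with four legs of $(-2)$--curves: two of lengths one and two at the first vertex, and two of lengths one and four at the last. Laufer's algorithm shows that it becomes rational when the last vertex is made very negative. We have $\sign M=-40$ and $\bar\mu=-1$, hence
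\[
(b_0,\ldots,b_7)=(0,3,0,2,0,3,0,2).
\]

The complete intersection $x^2+y^3+zt^2=z^2+t^3+xy^2=0$ also has two nodes. Its graph is a chain $(-1,-13,-1)$ with a $(-2)$--curve and a $(-3)$--curve attached at each end. Here $\sign M=-16$, $\bar\mu=2$ and $d=0$. By the reduction theorem \cite{LN}, we may fix the coordinates $0\le i,j\le14$ at the nodes and minimize $\chi$ over the other coordinates. The result is $0$ at $(0,0)$ and $(14,14)$, and elsewhere it is
\[
1+\min\{a_i+a_j,\;a_{14-i}+a_{14-j}\},
\]
where $(a_0,\ldots,a_{14})=(0,0,-1,-1,-1,-1,-1,0,0,1,2,3,4,6,7)$.

Up to homotopy, $S_{-1}$ consists of two points exchanged by $\iota$, the set $S_0$ consists of two such points and a circle around $(7,7)$, and the higher $S_n$ are contractible. Thus $\beta_0^+=1$ and $\beta_0^-=2$, and \eqref{E:minus} shows that the circle contributes to $\beta_1^+$. We obtain
\[
(b_0,\ldots,b_7)=(0,1,1,2,0,1,1,2).
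\]
The even groups do not vanish, the first formula of \eqref{E:sav} fails, and the total rank is $8$ rather than $-\frac14\sign M=4$.


\section{The surgery spectral sequence}\label{S:ss}

\subsection{Admissible bundles}
From now on, Floer groups have complex coefficients. A closed 3-manifold $Z$ with an $SO(3)$--bundle is \emph{admissible} if the bundle is non-trivial on some oriented surface. We omit bundles from the notation and use the following standard facts \cite{Don,KM,Sca}.

The group $I(Z)$ is relatively $\ZZ/8$ graded. A cobordism $X$ of admissible manifolds gives maps $D_X(e^z)$, which are formal power series in $z\in H_2(X;\C)$. They are defined up to an overall sign, are natural under diffeomorphisms, and obey the composition law. Each power of $z$ lowers the degree by two. The point class gives an operator $x$ of degree four, and a surface $F\subset Z$ gives an operator $\mu(F)$ of degree $-2$. These commute with each other and with cobordism maps, provided the surfaces at the two ends are homologous. The operator $x^2-4$ is nilpotent \cite[Theorem 9]{Fr}.

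We also use the blow-up formula of Fintushel and Stern \cite{FS2}. Blowing up $X$ and inserting $\exp(te)$, where $e$ is the exceptional class, multiplies $D_X$ by
\[
e^{-xt^2/6}\sigma_3(t)\quad\text{or}\quad \pm e^{-xt^2/6}\sigma(t),
\]
according as the bundle is trivial or non-trivial on $e$. The Weierstrass functions are those of the cubic with $g_2=4(x^2/3-1)$ and $g_3=(8x^3-36x)/27$, and $\sigma_3$ belongs to the root $-x/3$. The formula is stated in \cite{FS2} for closed manifolds. Its proof consists of neck stretching around embedded spheres and needs only the absence of reducibles on their complement, so it applies to cobordisms of admissible manifolds.

The discriminant $16(x^2-4)$ has a simple zero at $x=2$, where the root $-x/3$ remains simple. The Tate parameter $U$ of the cubic is therefore a local coordinate there, and we identify $\C[[x-2]]$ with $R$. The classical expressions for $\sigma_3$ and $\sigma$ through Jacobi's theta functions put the two factors in the form
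\begin{equation}\label{E:blowup}
c_\pm\,e^{\eta t^2}\sum_{n\text{ odd}}(\pm1)^{(n-1)/2}\,U^{(n^2-1)/8}\,e^{n\alpha t},
\end{equation}
where $\eta\in R$, and $\alpha$ and $c_\pm$ are units of $R$.

\subsection{Test manifolds}
Let $Z$ be admissible and $F\subset Z$ a surface, possibly empty. For a 3-manifold $Y$ with a bundle, denote by $J(Y)\subset I(Y\#Z)$ the simultaneous generalized eigenspace of $(x,\mu(F))$ with eigenvalues $(2,0)$. It is a $\ZZ/4$ graded $R$--module.

We call $Z$ a \emph{test manifold} if $N=J(S^3)$ is isomorphic to $R/U^m$ for some $m\ge1$. Then $N$ lies in a single degree, which we declare to be zero. For example, $T^3$ with empty $F$ is a test manifold with $m=1$, and $J(Y)=I^\#(Y)$.

\begin{lemma}\label{L:test}
Let $Z_g$ be the $0$--surgery on the positive torus knot $T_{2,2g+1}$, $g\ge1$, with the non-trivial bundle and the capped off Seifert surface. Then $Z_g$ is a test manifold with $m\ge g/2$. Moreover, there is a 2-handle cobordism from $Z_{g+1}$ to $Z_g$ which induces a surjection $f:N_{g+1}\to N_g$.
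\end{lemma}

\begin{proof}
By Lim's theorem \cite{Lim} (see also \cite{BS1}), the generalized $(2,2j)$--eigenspace of $I(Z_g)$ has Euler characteristic, up to sign, the coefficient of $t^j$ in $(\Delta(t)-1)/(t-2+t^{-1})$. For $|j|<g$, this coefficient is $\lceil(g-|j|)/2\rceil>0$.

By \cite[Theorem 1.3]{Sca}, the number of cyclic summands in the generalized $2$--eigenspace of $x$ is half the dimension of the twisted framed homology of $Z_g$. The $+1$--surgery on $T_{2,2g+1}$ has $\dim I^\#=4g-3$ by \cite{BS2}, so the exact triangle bounds this number by $2g-1$. Each of the above $2g-1$ non-zero eigenspaces is thus cyclic, which proves the first claim.

Let $X_g$ be the trace of the $0$--surgery and $\zeta_g\in I(Z_g)$ its relative invariant. Attach a $(-1)$--framed 2-handle to $X_{g+1}$ along a crossing circle of linking number zero. The result is $X_g\#\CPb$, so the blow-up formula shows that this handle sends $\zeta_{g+1}$ to $\pm\zeta_g$. The manifold $X_1$ is a cusp neighborhood in the K3 surface, whose Donaldson invariant of $1+x/2$ is $\pm1$. Hence $\zeta_1\ne0$. Since $I(Z_1)$ is two-dimensional and $x$ exchanges its two gradings, $\zeta_1$ projects to a generator of $N_1$. By induction, $\zeta_g$ projects to an element outside $UN_g$, that is, to a generator.
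\end{proof}

\subsection{The statement}

\begin{theorem}\label{T:ss}
Let $Y$ be the boundary of a negative definite plumbing tree $\Gamma$ of spheres. There is a finite complex $T_\bullet$ of finitely generated free $R$--modules with $H_q(T_\bullet)\cong\HH_q$ such that, for every test manifold, there is a $\ZZ/4$ graded spectral sequence of $R$--modules
\[
E^2_q=H_q(T_\bullet\otimes_RN)\;\Longrightarrow\;J(Y)
\]
with the following properties.
\begin{enumerate}
\item[(a)] The differential $\partial^r:E^r_q\to E^r_{q-r}$ vanishes unless $r\equiv1\pmod4$.
\item[(b)] The maps $f$ of Lemma \ref{L:test} induce maps of spectral sequences, equal to $1\otimes f$ on $E^2$.
\item[(c)] The grading comes from one on $T_\bullet$. If $Y$ is an integral homology sphere, then up to an overall shift, the $\iota$--invariant part of $\HH_q$ has degree $q$ and the anti-invariant part has degree $q+2$.
\end{enumerate}
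\end{theorem}

\subsection{The cube of surgeries}
After a blow-up we may assume that $\Gamma$ has an edge. Let $\mathcal E$ be the set of edges, and put $p_v=\deg v-v\cdot v\ge2$. Blowing up all the edges presents $Y$ as surgery on the following link. For each vertex $v$ there is an unknot $K_v$ with framing $-p_v$. For each edge $e=uv$ there is an unknot $L_e$ with framing $-1$, which links $K_u$ and $K_v$ once, with opposite signs.

For $A\subset\mathcal E$, let $W_A$ be the handlebody with the 2-handles $K_v$ and the dotted circles $L_e$, $e\in A$. Denote by $s_v\in H_2(W_\emptyset)$ the class of $K_v$. Cancelling the 1-handles shows that $W_A$ is a boundary sum of disk bundles over spheres
\[
s_C=\sum_{v\in C}s_v,\qquad s_C\cdot s_C=-p_C=-\sum_{v\in C}p_v,
\]
one for each component $C$ of the graph $(V,A)$. Its boundary $Y_A$ is obtained by giving $L_e$ the framing $0$ for $e\in A$, and $\infty$ otherwise. For $A'\subset A$, we have $W_{A'}=W_A\cup X_{AA'}$, where $X_{AA'}$ consists of 2-handles attached along meridians of the $L_e$ with $e\in A\setminus A'$. We form the sum of all these manifolds with $[0,1]\times Z$, so that $W_A$ becomes a cobordism from $Z$ to $Y_A\#Z$.

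The slopes $(-1,0,\infty)$ form a surgery triad. By Scaduto's link surgeries theorem \cite[Section 6]{Sca}, $I(Y\#Z)$ is the homology of a complex
\[
\mathbf C=\bigoplus_{A\subset\mathcal E}C(Y_A\#Z).
\]
The component of its differential from $A$ to $A'\subsetneq A$ counts instantons on $X_{AA'}$ over a family of metrics of dimension $|A\setminus A'|-1$. We filter $\mathbf C$ by $q=|A|$. All the bundles involved are restrictions of one bundle on $X_{\mathcal E\emptyset}$, which we extend over $W_{\mathcal E}$. We grade the summand $A$ so that $D_{W_A}(1)$ has degree $|A|$. The differential then has degree $-1$.

The link can be drawn so that rotation by $\pi$ about an axis preserves each component and meets it in two points: add the circles one at a time as small meridians. This rotation extends to a diffeomorphism $\tau$ of $W_\emptyset$ which preserves every $W_A$ and acts as $-1$ on $H_2$. After an isotopy, $\tau$ is the identity where the sum with $[0,1]\times Z$ is formed, and we extend it by the identity. It preserves $w_2$ and so lifts to the bundle.

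\begin{lemma}\label{L:nat}
The operators $x$ and $\mu(F)$, the cobordisms of Lemma \ref{L:test}, and $\tau$ induce filtered chain maps on the complexes $\mathbf C$. On each summand of $E^1$ these are the usual maps up to sign, with the sign $+$ for $x$ and $\mu(F)$. The first three also induce the usual maps on $I(Y\#Z)$.
\end{lemma}

\begin{proof}
This is the standard construction; for $x$ and $\mu(F)$ see \cite{GZ}, and compare \cite{TY}. Let $G$ be the 2-handle cobordism, or a product cobordism which carries an insertion or interpolates between two choices of metrics and perturbations. Since $G$ can be placed before or after each handle of $X_{AA'}$, it serves as one more direction of the cube. The construction of \cite[Section 6]{Sca} then gives a family of metrics of dimension $|A\setminus A'|$ on the composite of $G$ and $X_{AA'}$.

Counting instantons over these families defines a filtered map, and the ends of the one-dimensional moduli spaces give the chain map equation. Admissibility excludes reducibles. There is no bubbling, because the moduli spaces have dimension at most five before being cut down. The same construction on the larger cube, used in \cite{Sca} to identify the homology of $\mathbf C$, proves the last assertion.

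The diffeomorphism $\tau$ carries the auxiliary data to other such data. It changes the orientations of the moduli spaces on $X_{AA'}$ by signs $\epsilon(A,A')$, which are multiplicative under composition. Multiplying the summand $A$ by $\epsilon(\mathcal E,A)$ removes these signs. We then compose with the map interpolating back to the original data.
\end{proof}

The operators $x$ and $\mu(F)$ commute on $E^1$, hence on all later pages. Taking generalized eigenspaces, we obtain a spectral sequence from $\bigoplus J(Y_A)$ to $J(Y)$.

\subsection{The first page}
Let $\epsilon_C$ be $1$ if the bundle is trivial on $s_C$, and $-1$ otherwise. Write a characteristic vector $\kappa$ on $W_A$ as the tuple of its values $\kappa_C=\kappa(s_C)$. Let $T_A$ be the $R$--module generated by symbols $[\kappa]$, subject to the relations
\begin{equation}\label{E:rel}
[\kappa+2p_C1_C]=\epsilon_C\,U^{(\kappa_C+p_C)/2}\,[\kappa],
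\end{equation}
where a negative power of $U$ is moved to the other side. It is free on the $\kappa$ with $-p_C<\kappa_C\le p_C$ for all $C$.

\begin{lemma}\label{L:lens}
Let $\nu$ generate $N$. There are unique classes $\xi_\kappa\in J(Y_A)$, almost all zero, such that
\begin{equation}\label{E:expand}
D_{W_A}(e^z)\,\nu=e^{-\eta\,z\cdot z}\sum_\kappa e^{\alpha\kappa(z)}\,\xi_\kappa .
\end{equation}
The assignment $[\kappa]\otimes\nu\mapsto\xi_\kappa$ defines an isomorphism $T_A\otimes_RN\to J(Y_A)$.
\end{lemma}

\begin{proof}
The exact triangle relating $S^3$ and two consecutive lens spaces $L(p,1)$ gives, by induction and for any bundle,
\begin{equation}\label{E:bound}
\dim J(Y_A)\le m\prod_Cp_C .
\end{equation}
For each $C$, attach to $W_A$ handles with framing $-1$ along $p_C-1$ meridians of the unknot representing $s_C$. They form a cobordism $X$ from $Y_A$ to $S^3$. The union $W_A\cup X$ is a blown-up ball, in which $s_C$ is the sum of a block of $p_C$ exceptional classes $e_j$. Extend the bundle over $X$ and put
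\[
\Psi(\xi)=e^{\eta\,z'\cdot z'}D_X(e^{z'})\,\xi\in N[[z']],\qquad z'\in H_2(X;\C).
\]
By the composition law and \eqref{E:blowup}, up to a unit of $R$,
\begin{gather*}
\Psi\big(D_{W_A}(e^z)\nu\big)=e^{-\eta\,z\cdot z}\sum_\kappa e^{\alpha\kappa(z)}G_\kappa\,\nu,\\
G_\kappa=\sum_{n}\pm\,U^{\sum(n_j^2-1)/8}\,e^{\alpha\,n(z')} .
\end{gather*}
The last sum runs over the vectors $n=(n_j)$ with odd entries which restrict to $\kappa$ on $W_A$. Adding $2$ to all the $n_j$ in the block $C$ does not change $n(z')$, and this shows that the $G_\kappa$ satisfy \eqref{E:rel}.

Modulo $U$, only the vectors with all $n_j=\pm1$ contribute. If $-p_C<\kappa_C\le p_C$ for all $C$, there is at least one such vector, and none of them is identically $-1$ on a block. Distinct vectors of this kind have distinct restrictions to $H_2(X)$. The corresponding $G_\kappa$ are therefore linearly independent modulo $U$, and the $G_\kappa\nu$ span a copy of $T_A\otimes N$.

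Since $\alpha$ is a unit, the Vandermonde determinant shows that each $G_\kappa\nu$ is an $R$--linear combination of the Taylor coefficients in $z$ of $\Psi(D_{W_A}(e^z)\nu)$. It thus lies in the image of $\Psi$. By \eqref{E:bound}, $\Psi$ is an isomorphism onto this copy of $T_A\otimes N$. This proves existence, and the same determinant gives uniqueness.
\end{proof}

Put $T_q=\bigoplus_{|A|=q}T_A$. For $A'=A\setminus e$, define a map $T_A\to T_{A'}$ by
\begin{equation}\label{E:edge}
[\kappa]\mapsto\sum_{\kappa'|W_A=\kappa}[\kappa'] .
\end{equation}
The sum converges $U$--adically. With signs chosen so that the faces of the cube anticommute, these maps make $T_\bullet$ into a complex. It has the involution $\iota[\kappa]=[-\kappa]$. As we will see in Section \ref{S:theta}, the map \eqref{E:edge} is dual to multiplication of theta series. In particular, all composites of these maps are non-zero modulo $U$.

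\begin{proposition}\label{P:theta}
There is an isomorphism of $R$--modules $H_q(T_\bullet)\cong\HH_q$. If $Y$ is an integral homology sphere, it matches the two involutions $\iota$ up to a sign independent of $q$.
\end{proposition}

This statement is purely algebraic, and its proof is deferred to Section \ref{S:theta}.

\subsection{Proof of Theorem \ref{T:ss}}
For $z\in H_2(W_A)$, the composition law gives
\[
D_{X_{AA'}}(1)\circ D_{W_A}(e^z)=\pm D_{W_{A'}}(e^z).
\]
Comparing exponentials in \eqref{E:expand}, we see that the components of $\partial^1$ are the maps \eqref{E:edge} up to sign. Any two choices of signs which make the faces anticommute differ by signs on the summands. Hence $E^1=T_\bullet\otimes N$, and Proposition \ref{P:theta} identifies $H_*(T_\bullet)$.

The cobordism inducing $f$ commutes with $W_A$, so it acts on each summand as $\pm1\otimes f$. The signs agree because the edge maps are non-zero. This proves (b).

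Let $\gamma$ be the operator on $\mathbf C$ which multiplies elements of degree $j$ by $i^j$. Each power of $z$ has degree $-2$, so $\gamma$ takes $D_{W_A}(e^z)\nu$ to $i^{|A|}D_{W_A}(e^{-z})\nu$. By \eqref{E:expand},
\[
\gamma=i^q\,\iota\quad\text{on } E^1_q,
\]
which proves (c).

By naturality, $\tau$ takes $D_{W_A}(e^z)\nu$ to $\pm D_{W_A}(e^{-z})\nu$, so it acts on $J(Y_A)$ as $\pm\iota$. The composite $\theta=\tau\gamma$ therefore acts on $J(Y_A)$ as the scalar $\pm i^{|A|}$. Since $\tau$ is a filtered chain map and the differential has degree $-1$, the operator $\theta$ acts on every page and satisfies
\begin{equation}\label{E:theta}
\theta\,\partial^r=i^{-1}\,\partial^r\,\theta .
\end{equation}
The edge maps are non-zero, so the case $r=1$ forces the sign in $\pm i^{|A|}$ to be the same for all $A$. Thus, up to an overall sign, $\theta$ is the scalar $i^q$ on $E^1_q$, and hence on every $E^r_q$. If $\partial^r\ne0$, equation \eqref{E:theta} gives $i^{q-r}=i^{q-1}$. This proves (a). \qed


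\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Write $J_g$ for the module $J(\Sigma)$ defined by the test manifold $Z_g$, and put
\[
J_\infty=\varprojlim J_g .
\]
By Lemma \ref{L:test}, $\varprojlim N_g=R$. We will compute $J_\infty$ in two ways. All the terms of our inverse systems are finite dimensional, so that passing to the limit is exact.

\subsection{Connected sums}
We recall some results of Fr{\o}yshov \cite{Fr}. The trivial connection on $\Sigma$ gives maps $\delta:I_1(\Sigma)\to\C$ and $\delta':\C\to I_4(\Sigma)$. Since $\Sigma$ bounds a negative definite manifold, $h\ge0$ and $\delta'=0$. The $u$--map, of degree $-4$, is then defined from $\ker\delta$ to $I=I_*(\Sigma)$, and the reduced homology is $\hat I=\bigcap_j\ker(\delta u^j)$. The operator $u^2-64$ is nilpotent on $\hat I$.

The quotient $I/\hat I$ has a basis $e_1,\ldots,e_{2h}$, with $e_j$ of degree $4j-3$, such that the $e_j$ with $j\ge2$ span $\ker\delta/\hat I$ and satisfy $ue_j=e_{j-1}$. In particular,
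\begin{equation}\label{E:hat}
\dim\hat I_k=b_k\ \text{ for } k\not\equiv1\ (\mathrm{mod}\ 4),\qquad \dim\hat I_1=\dim\hat I_5=b_1-h .
\end{equation}

\begin{proposition}\label{P:sum}
The grading of $J_\infty$ can be normalized so that its degree $j$ part has dimension $b_{j+1}$ for $j=1,2,3$, and its degree $0$ part contains a torsion submodule of dimension $b_1-h$. For large $g$,
\[
\dim J_g=m+2(b_0+b_1+b_2+b_3-h).
\]
\end{proposition}

\begin{proof}
Fukaya's connected sum theorem \cite{Fuk}, in the form \cite[Theorem 9.3]{Sca}, computes $I(\Sigma\#Z)$ from a filtered complex with the three graded pieces
\[
C(\Sigma)\otimes C(Z),\qquad C(Z),\qquad C(\Sigma)[3]\otimes C(Z).
\]
The differential maps the first piece to the second by $\delta\otimes1$, the second to the third by $\delta'\otimes1$, and the first to the third by $\varphi=u\otimes1+1\otimes u$. On $I(Z)$ we have $u=\pm4x$.

The equivalence with $C(\Sigma\#Z)$ counts instantons on the 1-handle cobordism from $\Sigma\sqcup Z$ to $\Sigma\#Z$. This cobordism is a product over the complement of a ball in $Z$, so insertions and 2-handles on the $Z$ side can be slid from one end to the other. Consequently $x$, $\mu(F)$ and $f$ respect the filtration, and act on its spectral sequence through their action on $I(Z)$; compare the naturality argument in \cite[Section 6]{DS}. We may therefore replace $I(Z)$ by $N=N_g$.

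Since $\delta'=0$, the last page of this spectral sequence consists of $\coker\delta\otimes N$ together with the kernel and cokernel of
\[
\varphi:\ker\delta\otimes N\to I\otimes N .
\]
Let $\hat\varphi$ be the restriction of $\varphi$ to $\hat I\otimes N$. If $h=0$, then $\varphi=\hat\varphi$ and $\coker\delta\otimes N=N$. If $h>0$, then $\coker\delta=0$, and the map induced by $\varphi$ modulo $\hat I\otimes N$ is injective, with cokernel $e_{2h}\otimes N$. In either case, $J_g$ has a filtration, natural in $g$, whose successive quotients are
\[
(\coker\hat\varphi)[3],\qquad N,\qquad \ker\hat\varphi .
\]
The first is a submodule, and the middle one lies in degree $0$ modulo $4$.

Choose $a$ with $(u^2-64)^a=0$ on $\hat I$. For $m\ge a$, the space $\coker\hat\varphi$ is one of the two generalized eigenspaces of $u$ on $\hat I$. It is killed by $U^a$, the map $f$ acts on it as an isomorphism, and its dimension in degree $k$ modulo $4$ is $\dim\hat I_k$. The space $\ker\hat\varphi$ has the same total dimension and lies in $\hat I\otimes\ker U^a$. A high iterate of $f$ kills $\ker U^a$, so $\varprojlim\ker\hat\varphi=0$. The proposition now follows from \eqref{E:hat}.
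\end{proof}

\subsection{The limit spectral sequence}
Passing to the limit in Theorem \ref{T:ss}, we obtain a spectral sequence of $R$--modules
\[
E^2_q=\HH_q\;\Longrightarrow\;J_\infty,
\]
in which $\partial^r=0$ unless $r\equiv1\pmod4$.

The torsion submodule of $\HH_*$ is the sum of the reduced homology groups of the $S_n$. The quotient by it is a copy of $R$, which comes from $q=0$ and is $\iota$--invariant. The differentials have torsion sources, so this copy of $R$ survives. Exactly one degree of $J_\infty$ is thus infinite dimensional, and by Proposition \ref{P:sum} it is degree $0$. This fixes the shift in Theorem \ref{T:ss}(c). It follows that the torsion of $E^2$ has dimension $B_{j+1}$ in degrees $j=1,2,3$, and $B_1-d/2$ in degree $0$.

Let $\rho_j$ be the total rank of the differentials $\partial^r$, $r\ge2$, which leave degree $j\in\ZZ/4$. By Proposition \ref{P:sum},
\begin{equation}\label{E:defect}
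B_{j+1}-b_{j+1}=\rho_j+\rho_{j+1}
\end{equation}
for $j=1,2,3$. The alternating sum over all four $j$ of the left hand sides vanishes by \eqref{E:taubes} and \eqref{E:nemethi}. That of the right hand sides vanishes trivially. So \eqref{E:defect} holds for $j=0$ as well, and $b_k\le B_k$ for all $k$.

The torsion of a filtered module is at most as long as that of the associated graded module. In degree $0$, this gives
\[
b_1-h\;\le\;B_1-d/2-\rho_0-\rho_1\;=\;b_1-d/2,
\]
which completes the proof of (a).

If $\HH_q=0$ for $q\ge5$, there is no room for a differential of length five or more. All the $\rho_j$ vanish, and (b) follows from \eqref{E:defect}.

Finally, suppose that $\HH_q=0$ for $q\ge4$. By the universal coefficient theorem, $H_q(T_\bullet\otimes N_g)=0$ for $q\ge5$, so the spectral sequence for $J_g$ collapses too. For large $g$, it gives
\[
\dim J_g=m+2\sum_q(\beta_q^++\beta_q^-)=m+2(B_0+B_1+B_2+B_3-d/2).
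\]
Comparing this with Proposition \ref{P:sum} and using (b), we obtain $h=d/2$. \qed


\section{Comments and generalizations}\label{S:comments}

Theorem \ref{T:ss} applies to rational homology spheres. With the test manifold $T^3$, it has the following consequence.

\begin{corollary}
If $Y$ bounds a negative definite plumbing tree of spheres, then
\[
\dim I^\#(Y)\;\le\;|H_1(Y)|+2\sum_q\dim\ker\,(U:\HH_q\to\HH_q).
\]
Equality holds if the tree has at most four bad vertices.
\end{corollary}

\begin{proof}
The right hand side is the dimension of $E^2=H_*(T_\bullet/U)$. With at most four bad vertices, $E^2_q=0$ for $q\ge5$ by \eqref{E:vanish}, and the spectral sequence collapses.
\end{proof}

The right hand side is the dimension of the hat version of lattice homology over $\C$. Together with Zemke's theorem \cite{Zemke}, the corollary therefore gives
\[
\dim_\C I^\#(Y)\le\dim_{\ZZ/2}\widehat{HF}(Y;\ZZ/2)
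\]
for all these manifolds. This is one of the two inequalities suggested by the conjecture of Kronheimer and Mrowka \cite[Conjecture 7.24]{KM}.

We expect that $b_k=B_k$ for every homology sphere link. By \eqref{E:defect}, this is equivalent to the collapse of the limit spectral sequence. The first differential which we cannot exclude is $\partial^5:\HH_5\to\HH_0$, and it requires at least six nodes. Our method gives no information about torsion in $I_*(\Sigma)$.


\section{Theta series and lattice homology}\label{S:theta}

This section contains the proof of Proposition \ref{P:theta}. The complex $\K$ below is modelled on the \v Cech complex of the toric charts on a power of the Tate curve, but no knowledge of that curve is needed.

Let $\Theta(p,\epsilon)$ be the $R$--module of series $f=\sum f_ny^n$, with $n\equiv p\pmod2$ and $f_n\in R$, such that
\[
f(y)=\epsilon\,U^{p/2}\,y^{2p}f(U^{1/2}y).
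\]
By \eqref{E:rel}, the dual of $T_A$ is $\bigotimes_C\Theta(p_C,\epsilon_C)$, and the dual of \eqref{E:edge} multiplies two of the factors. The same recipe defines a cochain complex $\Theta^\bullet(\Phi)$ for any forest $\Phi$ whose vertices carry weights $p_v\ge2$ and signs $\epsilon_v$. Thus $\Theta^\bullet(\Gamma)=\Hom_R(T_\bullet,R)$.

Suppose that $u$ is a leaf of $\Phi$ joined to $v$. Let $\Phi'=\Phi-u$, and let $\Phi''$ be $\Phi'$ with $(p_v,\epsilon_v)$ replaced by $(p_u+p_v,\epsilon_u\epsilon_v)$. Then $\Theta^\bullet(\Phi)$ is the total complex of the multiplication map
\begin{equation}\label{E:cone}
\Theta(p_u,\epsilon_u)\otimes\Theta^\bullet(\Phi')\to\Theta^\bullet(\Phi'').
\end{equation}

We now define a second complex. Let $V$ be the vertex set of $\Phi$, and put
\[
Q(\ell)=-\sum_vp_v\ell_v^2+\sum_{uv\in\Phi}(\ell_u-\ell_v)^2 .
\]
For $\Phi=\Gamma$, this is the intersection form after some of the basis vectors are reversed. Define $\chi_\kappa$ using $Q$. Consider series $f=\sum f_\kappa y^\kappa$ in variables $y_v$, with $\kappa$ characteristic for $Q$ and $f_\kappa\in\C((U))$. We say that $f$ converges at $\ell\in\ZZ^V$ if the numbers $\operatorname{ord}f_\kappa+\kappa(\ell)/2$ tend to infinity, and we denote their minimum by $\operatorname{val}_\ell f$. This Gauss valuation is additive on products.

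For a cube $\square\subset\RR^V$, let $\M_\Phi(\square)$ be the module of series which converge and satisfy $\operatorname{val}_\ell f\ge Q(\ell)/2$ at every vertex $\ell$ of $\square$. It is the $U$--adic completion of the free module on the monomials $U^{-\min_\square\chi_\kappa}\,y^\kappa$. An element $a\in\ZZ^V$ maps $\M_\Phi(\square+a)$ isomorphically to $\M_\Phi(\square)$ by the formula
\[
(t_af)(y)=\prod_v\big((-1)^{\deg v}\epsilon_v\big)^{a_v}\cdot U^{-Q(a)/2}\,y^{-2Q(a,\cdot)}f(U^{a/2}y).
\]
This defines an action of $\ZZ^V$ on $\prod_\square\M_\Phi(\square)$. Let $\K(\Phi)$ be the module of invariants, with $\square$ placed in degree $|V|-\dim\square$, and with the cubical boundary as the differential.

Both $\K(\Phi)$ and $\Theta^\bullet(\Phi)$ have an involution $\iota$, which inverts the $y_v$ and sends $\square$ to $-\square$. Both can be multiplied by a theta series in any variable $y_v$. These multiplications increase $p_v$ and commute with each other.

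\begin{lemma}\label{L:zigzag}
The complexes $\K(\Phi)$ and $\Theta^\bullet(\Phi)$ are joined by a chain of quasi-isomorphisms of bounded complexes of torsion free $R$--modules. The maps in the chain commute with multiplication by theta series. They commute with $\iota$ up to signs which depend only on the underlying forest.
\end{lemma}

\begin{proof}
We use induction on $|V|$. Let $u$ be a leaf joined to $v$, and let $\square$ be a cube in $\RR^{V-u}$. The complex $\K(\Phi)$ is assembled from the two-term complexes
\begin{equation}\label{E:two}
t_u-1:\;\M_\Phi([0,1]\times\square)\to\M_\Phi(\{0\}\times\square).
\end{equation}
We will compare \eqref{E:two} with the map given by setting $y_u=y_v$,
\begin{equation}\label{E:mult}
\Theta(p_u,\epsilon_u)\otimes\M_{\Phi'}(\square)\to\M_{\Phi''}(\square).
\end{equation}

\emph{The map \eqref{E:two} is onto.} It splits according to the $t_u$--orbits of the exponents $\kappa$. Each piece is the chain complex of the real line, weighted by the function
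\[
\psi(j)=\min_{\ell\in\square}\chi_\kappa(j,\ell).
\]
Modulo $U$, an edge $[j,j+1]$ maps to the signed sum of those of its endpoints at which $\psi$ is the smaller.

The function $\psi$ is the minimum of at most two functions of $j$, one for each value of $\ell_v$. Both have second difference $p_u-1\ge1$, and their first differences differ by one. They therefore attain their minima at a common point $j_0$, and $\psi$ is monotone and unbounded on either side of $j_0$. Modulo $U$, any vertex $j$ is then the boundary of the segment which runs from $j$, away from $j_0$, to the first point where $\psi$ increases. Surjectivity follows by completeness.

\emph{The map \eqref{E:mult} is onto.} We may assume that $\square$ projects into $[0,1]$ in the $v$--direction. Put $p=p_u$ and $\epsilon=\epsilon_u$, and let $\mathcal O$ be the completed $R$--algebra generated by $r=y_v^2$ and $r'=Uy_v^{-2}$. Then $\M_{\Phi'}(\square)$ is an $\mathcal O$--module, and $\M_{\Phi''}(\square)=y_v^{-p}\M_{\Phi'}(\square)$.

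Modulo $U$, the submodule $y_v^p\,\Theta(p,\epsilon)\subset\mathcal O$ contains $r+\epsilon r'^{\,p-1}$ and $r^p+\epsilon+r'^{\,p}$. As $p\ge2$, these two functions have no common zero on the curve $rr'=0$. So they generate the unit ideal of $\mathcal O/U$, and their lifts generate that of $\mathcal O$.

\emph{The two kernels are isomorphic.} Consider the series
\begin{align*}
\vartheta(y)&=\sum_{n\text{ odd}}(-1)^{(n-1)/2}\,U^{(n^2-1)/8}\,y^n\\
&=(y-y^{-1})\prod_{j\ge1}(1-U^j)(1-U^jy^2)(1-U^jy^{-2}).
\end{align*}
It belongs to $\Theta(1,-1)$, and $\operatorname{val}_\ell\vartheta(y_u/y_v)=-(\ell_u-\ell_v)^2/2$. Multiplication by $\vartheta(y_u/y_v)$ thus intertwines the actions of $\ZZ^V$ for $\Phi$ and for $\Phi$ with the edge $uv$ erased. It embeds the kernel of \eqref{E:two} in the kernel of \eqref{E:mult}.

Conversely, let $f$ be in the kernel of \eqref{E:mult}. It converges for all values of $\ell_u$, and by quasi-periodicity it vanishes on $y_u^2=U^jy_v^2$ for every $j\in\ZZ$. Over $[0,1]\times\square$, the product formula writes $\vartheta(y_u/y_v)$ as an invertible series times finitely many distinct factors $y_u^2-U^jy_v^2$. Dividing $f$ by these factors one at a time shows that $f/\vartheta(y_u/y_v)$ converges there. By additivity of the valuations, the quotient lies in $\M_\Phi([0,1]\times\square)$. It is $t_u$--invariant, so it lies in the kernel of \eqref{E:two}.

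As $\square$ varies, the common kernels form a complex. It maps quasi-isomorphically both to $\K(\Phi)$ and to the total complex of
\[
\Theta(p_u,\epsilon_u)\otimes\K(\Phi')\to\K(\Phi'').
\]
These two maps commute with multiplication by theta series and, up to sign, with $\iota$. The induction hypothesis joins the last complex to \eqref{E:cone}.

If $u$ is an isolated vertex, the map \eqref{E:two} is onto for the same reason as before. Its kernel is $\Theta(p_u,\epsilon_u)\otimes\M_{\Phi-u}(\square)$, and the induction hypothesis applies directly.
\end{proof}

Torsion free modules become free modulo $U^m$. The functors $\Hom_R(-,R/U^m)$, and their limit $\Hom_R(-,R)$, therefore preserve the quasi-isomorphisms of Lemma \ref{L:zigzag}. It follows that $H_*(T_\bullet)$ is the homology of $\Hom_R(\K(\Gamma),R)$.

For $\Gamma$, the form $Q$ is non-degenerate, so $\ZZ^V$ permutes the exponents $\kappa$ freely. The orbits correspond to the spin$^c$ structures on $Y$. An element of $\K(\Gamma)$ is determined by the coefficients of $y^\kappa$ on all cubes, for one $\kappa$ in each orbit. The summand of $\Hom_R(\K(\Gamma),R)$ belonging to $\kappa$ is thus $\prod_\square R\cdot\square^*$, where $\square^*$ is the cell dual to $\square$, and
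\[
\partial\,\square^*=\sum_{\square'\supset\square}\pm\,U^{\min_\square\chi_\kappa-\min_{\square'}\chi_\kappa}\;\square'^*,
\]
the sum being over the cubes of one dimension higher.

This is the complex $\prod_nC_*(S_n')$, where $S_n'$ is the union of the closed unit cubes centered at the lattice points with $\chi_\kappa\le n$. For an integral homology sphere there is only one orbit, and $\iota$ acts, up to an overall sign, by the reflection which preserves $\chi_\kappa$. The following lemma completes the proof of Proposition \ref{P:theta}.

\begin{lemma}
The inclusion $S_n\subset S_n'$ induces an isomorphism in homology.
\end{lemma}

\begin{proof}
By the Mayer--Vietoris sequence, it suffices to show that for each closed cube $\square$, the sets $S_n\cap\square$ and $S_n'\cap\square$ are both empty or both contractible. Both are empty if no vertex of $\square$ has $\chi_\kappa\le n$. Otherwise, $S_n'\cap\square$ is star-shaped about the center of $\square$.

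The directions of $\square$ span a subforest of $\Gamma$. Let $u$ be a vertex of valence at most one in it. The increment of $\chi_\kappa$ along the edges of $\square$ in direction $u$ takes at most two values, and they are consecutive integers. It is therefore everywhere non-negative or everywhere non-positive. Hence $S_n\cap\square$ deformation retracts in direction $u$ onto its intersection with a facet, and it is contractible by induction on $\dim\square$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ABDS} A. Alfieri, J. Baldwin, I. Dai, S. Sivek, \emph{Instanton Floer homology of almost-rational plumbings}, Geom. Topol. \textbf{26} (2022); arXiv:2010.03800.

\bibitem{BS1} J. Baldwin, S. Sivek, \emph{Instantons and L-space surgeries}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1910.13374.

\bibitem{BS2} J. Baldwin, S. Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021).

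\bibitem{DS} A. Daemi, C. Scaduto, \emph{Equivariant aspects of singular instanton Floer homology}, Geom. Topol. \textbf{28} (2024).

\bibitem{Don} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge Univ. Press, 2002.

\bibitem{FS1} R. Fintushel, R. Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. \textbf{61} (1990).

\bibitem{FS2} R. Fintushel, R. Stern, \emph{The blowup formula for Donaldson invariants}, Ann. of Math. \textbf{143} (1996).

\bibitem{Fr} K. Fr{\o}yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology \textbf{41} (2002).

\bibitem{Fuk} K. Fukaya, \emph{Floer homology of connected sum of homology 3-spheres}, Topology \textbf{35} (1996).

\bibitem{GZ} S. Ghosh, I. Zemke, \emph{Connected sums and directed systems in knot Floer homologies}, arXiv:2303.06491.

\bibitem{Khan} I. Khan, \emph{The Heegaard Floer $d$-invariant for more rational homology spheres}, arXiv:2605.05332.

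\bibitem{KK} P. Kirk, E. Klassen, \emph{Representation spaces of Seifert fibered homology spheres}, Topology \textbf{30} (1991).

\bibitem{KM} P. Kronheimer, T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem{LN} T. L\'aszl\'o, A. N\'emethi, \emph{Reduction theorem for lattice cohomology}, Int. Math. Res. Not. (2015).

\bibitem{LLS} K.-S. Lee, A. Libgober, N. Saveliev, \emph{Instanton Floer homology and Milnor fibers}, arXiv preprint, October 2024.

\bibitem{Lim} Y. Lim, \emph{Instanton homology and the Alexander polynomial}, Proc. Amer. Math. Soc. \textbf{138} (2010).

\bibitem{N1} A. N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. RIMS \textbf{44} (2008).

\bibitem{N2} A. N\'emethi, \emph{The Seiberg--Witten invariants of negative definite plumbed 3-manifolds}, J. Eur. Math. Soc. \textbf{13} (2011).

\bibitem{NO} A. N\'emethi, T. Okuma, \emph{On the Casson invariant conjecture of Neumann--Wahl}, J. Algebraic Geom. \textbf{18} (2009).

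\bibitem{NW} W. Neumann, J. Wahl, \emph{Casson invariant of links of singularities}, Comment. Math. Helv. \textbf{65} (1990).

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz, Z. Szab\'o, \emph{A spectral sequence on lattice homology}, Quantum Topol. \textbf{5} (2014).

\bibitem{OS} P. Ozsv\'ath, Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003).

\bibitem{Sav1} N. Saveliev, \emph{Floer homology of Brieskorn homology spheres}, J. Differential Geom. \textbf{53} (1999).

\bibitem{Sav2} N. Saveliev, \emph{Representation spaces of Seifert fibered homology spheres}, Topology Appl. \textbf{126} (2002).

\bibitem{Sca} C. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015); arXiv:1401.2093.

\bibitem{TY} L. Tang, F. Ye, \emph{Eigendecomposition for instantons via infinity-category}, arXiv:2611.30364.

\bibitem{Taubes} C. Taubes, \emph{Casson's invariant and gauge theory}, J. Differential Geom. \textbf{31} (1990).

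\bibitem{Zemke} I. Zemke, \emph{The equivalence of lattice and Heegaard Floer homology}, arXiv:2111.14962.

\end{thebibliography}

\end{document}
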